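# A short proof of the Hahn–Yuan theorem on periodic complex bordism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hahn and Yuan proved that Snaith's ring $\Sigma^\infty_+BU[\beta^{-1}]$ and the Thom spectrum $MUP$ are equivalent as $\mathbb E_2$-rings but not as $\mathbb E_5$-rings. We give a short proof of both statements. The Dyer–Lashof operation $Q^6$ sends $\beta$ to a multiple of $\beta^4$, because $H_8(BU;\mathbb F_2)$ has only one nonzero primitive. In $MUP$ the two corresponding classes are nonzero and lie in different wedge summands, which rules out an $\mathbb E_5$-equivalence. We construct the $\mathbb E_2$-equivalence directly, without assuming Snaith's theorem. The obstruction argument also works at every odd prime.

## 1. Introduction

Give $BU$ and $\mathbb Z\times BU$ the infinite loop structures defined by direct sum. Let $MUP$ be the $\mathbb E_\infty$ Thom spectrum of the universal virtual bundle over $\mathbb Z\times BU$. Let $\beta\in\pi_2\Sigma^\infty_+BU$ be the Bott class, and consider the $\mathbb E_\infty$-ring
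$$A=\Sigma^\infty_+BU[\beta^{-1}].$$
Snaith [Sn] proved that $A\simeq MUP$ as homotopy ring spectra. We prove the main theorem of Hahn and Yuan [HY] in the following form.

**Theorem 1.**

(a) *There is an equivalence of $\mathbb E_2$-rings $A\to MUP$.*

(b) *There is no map of $\mathbb E_5$-rings $A\to MUP$. In particular, $A$ and $MUP$ are not equivalent as $\mathbb E_5$-rings or as $\mathbb E_\infty$-rings.*

### Previous work

The only earlier proof I know is the original one. The later papers of Carmeli–Luecke [CL] and Quinn–Zhu [QZ] quote the theorem, and the Real refinement of (a) in [QZ] takes (a) as an input.

Hahn and Yuan deduce (a) from Snaith's theorem and a lifting theorem proved in their earlier paper [HY2].

For (b), they construct an $\mathbb E_\infty$ structure on periodic integral homology $H\mathbb ZP$. They compute its total power operation from Quillen's formula in complex cobordism. They then represent a hypothetical $\mathbb E_5$-map $A\to H\mathbb ZP$ by a power series with unknown coefficients, derive a functional equation on $\mathbb{CP}^\infty\times\mathbb{RP}^4$, and extract two incompatible congruences.

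### What is new

The main simplification is the proof of (b) in §3. We apply one operation to the Bott class, whose image under a ring map is forced up to sign. There are therefore no unknown coefficients to solve for. The proof needs no auxiliary ring spectrum, formal group law, or formula for power operations in cobordism. Its only calculation is that $w^4\ne0$ for the generator $w$ of $H^1(\mathbb{RP}^4;\mathbb F_2)$.

The proof of (a) in §4 replaces both Snaith's theorem and the lifting theorem by a single construction. It combines two known ideas. One is the use of the even cells of $BSU$ to produce $\mathbb E_2$-maps, as in Chadwick–Mandell [CM] and [HY2]. The other is to prove Snaith's theorem by comparing oriented (co)homology, as in [GS] and [AHI, §9].

The argument for (b) also gives the following theorem. I have not seen its odd-primary case in the literature.

**Theorem 2.** *For every prime $p$, there is no map of $\mathbb E_{2p+1}$-rings $A\to MUP_{(p)}$. Thus the two $\mathbb E_\infty$-rings remain inequivalent after localization at any prime.*

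Dyer–Lashof operations are a familiar source of obstructions to structured ring maps; see, for example, [La]. Their action on $H_*BU$ was computed by Kochman [K] and Priddy [P]. Those computations are not needed for Theorems 1 and 2.

## 2. Notation and standard facts

The components of $\mathbb Z\times BU$ give a splitting
$$MUP=\bigvee_{n\in\mathbb Z}\Sigma^{2n}MU.$$
Call $\Sigma^{2n}MU$ the summand of *rank $n$*. Ranks add under multiplication. The point $\mathbb C\in\mathbb Z\times BU$ induces, on Thom spectra, a class $u\in\pi_2MUP$ of rank one.

Let $L$ be the universal line bundle, and let $i:\mathbb{CP}^\infty\to BU$ classify $L-1$. We use the maps
$$
\begin{aligned}
y&:\ \Sigma^\infty\mathbb{CP}^\infty\xrightarrow{\ i\ }\Sigma^\infty BU\subset\Sigma^\infty_+BU,\\
x&:\ \Sigma^\infty\mathbb{CP}^\infty\simeq\Sigma^\infty MU(1)\longrightarrow\Sigma^2MU\subset MUP.
\end{aligned}
$$
Their restrictions to the bottom cell $S^2$ are $\beta$ and $u$, respectively. This fixes the sign of $\beta$, which does not affect $A$.

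Besides obstruction theory, the Thom isomorphism and delooping, the proof of Theorem 1 uses the following facts.

**(F1) Coefficients** (Milnor, Novikov; see [Ad, Part II]). We have
$$\pi_*MUP=\mathbb Z[a_1,a_2,\dots][u^{\pm1}],\qquad |a_k|=2k.$$
In particular, the odd homotopy groups vanish, and the only units of degree two are $\pm u$.

**(F2) Oriented homology** [Ad, Part II, §§2, 4]. Let $E$ be a complex oriented homotopy commutative ring spectrum. Then $\widetilde E_*\mathbb{CP}^\infty$ has an $E_*$-basis $e_1,e_2,\dots$, with $e_1$ the class of the bottom cell, such that
$$
E_*BU=E_*[y_*e_1,\ y_*e_2,\dots],\qquad
E_*MUP=E_*[(x_*e_1)^{\pm1},\ x_*e_2,\dots].
$$
The second formula is the usual $E_*MU=E_*[b_1,b_2,\dots]$, rewritten using $x_*e_{k+1}=ub_k$ and $b_0=1$.

**(F3) Chern classes and Bott periodicity.** The integral cohomology rings of $BU$ and $BSU$ are $\mathbb Z[c_1,c_2,\dots]$ and $\mathbb Z[c_2,c_3,\dots]$. The double delooping of $BU$ is $BSU$. The structure map $S^2\wedge BU\to BSU$ classifies $(H-1)\otimes\xi$, where $H$ is the Hopf line bundle and $\xi$ is the universal virtual bundle of rank zero.

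**(F4) Dyer–Lashof operations** ([CLM, I.1], [BMMS, III.1]). The operations $Q^s$ on the mod $p$ homology of infinite loop spaces and $\mathbb E_\infty$-rings are natural and additive.

**(F5) Localization** [MNN, Appendix A]. If a map of $\mathbb E_2$-rings $R\to R'$ sends $a\in\pi_*R$ to a unit, then it extends to a map of $\mathbb E_2$-rings $R[a^{-1}]\to R'$.

## 3. Proof of Theorem 1(b)

In this section (co)homology has coefficients in $\mathbb F_2$. We use the same letter for a homotopy class and its Hurewicz image.

We first recall the operation. The space of binary operations of the $\mathbb E_5$-operad is equivalent to $S^4$ with the antipodal action. So a class $a\in\pi_2R$ in an $\mathbb E_5$-ring $R$ determines a map
$$
\theta_a:\ D:=S^4_+\wedge_{C_2}(S^2\wedge S^2)\xrightarrow{\ a\wedge a\ }S^4_+\wedge_{C_2}(R\wedge R)\longrightarrow R.
$$
Here $D$ is the Thom spectrum of the bundle $\rho$ over $\mathbb{RP}^4$ associated with the swap action on $\mathbb C\oplus\mathbb C$. Hence $H_8D=\mathbb F_2$. Define $Q(a)\in H_8R$ to be the image of the generator.

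By construction, $Q$ commutes with $\mathbb E_5$-maps. We have $Q(-a)=Q(a)$, since $\theta_{-a}$ and $\theta_a$ differ by a self-equivalence of $D$. When $R$ is an $\mathbb E_\infty$-ring, $Q(a)$ is by definition the Dyer–Lashof class $Q^6a$.

**Lemma 3.** *In $H_8BU$ we have $Q(\beta)=\varepsilon\beta^4$ for some $\varepsilon\in\mathbb F_2$.*

*Proof.* Let $\Delta,\iota_1,\iota_2:BU\to BU\times BU$ be the diagonal and the inclusions of the two factors. A class $v$ is primitive if $\Delta_*v=\iota_{1*}v+\iota_{2*}v$. All three maps are infinite loop maps, so $Q^6$ preserves primitives by (F4). The spherical class $\beta$ is primitive, and therefore so is $Q(\beta)$. The class $\beta^4$ is also primitive, because we are in characteristic two. It is nonzero by (F2).

A primitive pairs to zero with every product of two cohomology classes of positive degree. By (F3), a primitive of degree eight is therefore determined by its pairing with $c_4$. So $\beta^4$ is the only nonzero one. ∎

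**Lemma 4.** *The class $Q(u)\in H_8MUP$ is nonzero and has rank two.*

*Proof.* The structure maps of $MUP$ are obtained by taking Thom spectra of the structure maps of $\mathbb Z\times BU$ [LMS, Chapter IX]. Since $u$ comes from the point $\mathbb C$, the map $\theta_u$ is the map of Thom spectra induced by the classifying map
$$\rho:\mathbb{RP}^4\longrightarrow\{2\}\times BU.$$
Thus $Q(u)$ has rank two, and it corresponds to $\rho_*[\mathbb{RP}^4]$ under the Thom isomorphism.

The bundle $\rho$ is the sum of a trivial line and the complexification of the tautological real line bundle. Its first Chern class mod $2$ is therefore $w^2$, where $w$ generates $H^1\mathbb{RP}^4$. Hence
$$\langle c_1^2,\rho_*[\mathbb{RP}^4]\rangle=\langle w^4,[\mathbb{RP}^4]\rangle=1.\qquad∎$$

Now suppose there is an $\mathbb E_5$-map $A\to MUP$. Its restriction to $\Sigma^\infty_+BU$ sends $\beta$ to a unit, hence to $\pm u$ by (F1). Applying this map to the relation in Lemma 3 gives
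$$Q(u)=\varepsilon u^4.$$
The left side is a nonzero class of rank two, while the right side lies in the summand of rank four. This contradiction proves (b). ∎

## 4. Proof of Theorem 1(a)

### Step 1. Construction of the map

The component of $1$ in $\Omega^\infty MUP$ is a connected $\mathbb E_\infty$-space under multiplication. Write it as $\Omega^2Z$, where $Z$ is its $2$-connected double delooping. By (F1), the odd homotopy groups of $Z$ vanish.

The class $1+x\in MUP^0(\mathbb{CP}^\infty)$ is a pointed map $\mathbb{CP}^\infty\to\Omega^2Z$. We claim that its adjoint $\Sigma^2\mathbb{CP}^\infty\to Z$ extends along
$$j:\ \Sigma^2\mathbb{CP}^\infty\xrightarrow{\ \Sigma^2i\ }\Sigma^2BU\longrightarrow BSU.$$

By (F3), $j$ classifies $(H-1)(L-1)$. Put $s=c_1(H)$ and $t=c_1(L)$. Since $s^2=0$, the total Chern class of this virtual bundle is
$$\frac{1+s+t}{(1+s)(1+t)}=1-\frac{st}{1+t}.$$
So $j^*c_{k+1}=(-1)^kst^k$ for $k\ge1$, and $j^*$ is surjective on integral cohomology.

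Both spaces have free homology of finite type, concentrated in even degrees. It follows that $j_*$ is split injective. Regarding $j$ as an inclusion, we conclude that $H_*(BSU,\Sigma^2\mathbb{CP}^\infty;\mathbb Z)$ is free and concentrated in even degrees.

The obstructions to the extension lie in
$$H^{k+1}(BSU,\Sigma^2\mathbb{CP}^\infty;\ \pi_kZ).$$
For odd $k$ the coefficients vanish. For even $k$ the group vanishes because its degree is odd. So an extension $BSU\to Z$ exists.

Looping twice gives an $\mathbb E_2$-map $BU\to\Omega^2Z\subset\Omega^\infty MUP$ whose restriction to $\mathbb{CP}^\infty$ is $1+x$. Its adjoint is a map of $\mathbb E_2$-rings
$$f:\Sigma^\infty_+BU\longrightarrow MUP\qquad\text{with}\qquad f\circ y\simeq x.$$
In particular $f(\beta)=u$. By (F5), $f$ extends to an $\mathbb E_2$-map $f:A\to MUP$.

### Step 2. The map is an equivalence

The class $\beta^{-1}y\in\widetilde A^2(\mathbb{CP}^\infty)$ restricts to $1$ on the bottom cell, so it is a complex orientation of $A$. We may therefore take $E=A$ in (F2).

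Homology commutes with the telescope that inverts $\beta$, and the Hurewicz image of $\beta$ is $y_*e_1$. Thus $f$ induces on $A$-homology a map of $A_*$-algebras
$$
A_*[(y_*e_1)^{\pm1},\ y_*e_2,\dots]\longrightarrow A_*[(x_*e_1)^{\pm1},\ x_*e_2,\dots].
$$
Since $f\circ y\simeq x$, this map sends each $y_*e_k$ to $x_*e_k$. It is therefore an isomorphism, and the cofibre $C$ of $f$ satisfies $A\wedge C\simeq0$.

The ring map $f$ makes $MUP$ a left $A$-module and is itself a map of left $A$-modules. So $C$ is an $A$-module, and hence a retract of $A\wedge C$. Thus $C\simeq0$ and $f$ is an equivalence. This completes the proof of Theorem 1. ∎

## 5. Complements

Nothing in this section is needed for Theorem 1.

### Proof of Theorem 2

Use coefficients in $\mathbb F_p$, and put $d=2p(p-1)$. Let $B$ be the space of unordered configurations of $p$ points in $\mathbb R^{2p+1}$. We need one more standard fact: the map $H_kB\to H_kB\Sigma_p$ is surjective for $k\le d$. For $p=2$ this is clear from $B\simeq\mathbb{RP}^4$. For odd $p$ it is part of F. Cohen's calculation [CLM, III, §5].

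Choose $v\in H_dB$ with the same image in $H_dB\Sigma_p$ as a generator of $H_dBC_p$. In the definition of $Q$ in §3, replace $\mathbb{RP}^4$ by $B$, its fundamental class by $v$, and $\rho$ by the complex permutation bundle of rank $p$. This gives an operation
$$Q:\pi_2R\longrightarrow H_{d+2p}R=H_{2p^2}R$$
that commutes with $\mathbb E_{2p+1}$-maps. On $\mathbb E_\infty$-rings it is, by definition, a fixed nonzero multiple of the Dyer–Lashof operation $Q^{p+1}$ applied to the Hurewicz image.

As in Lemma 3, both $Q(\beta)$ and the nonzero class $\beta^{p^2}$ are primitive. A primitive in this degree is determined by its pairing with $c_{p^2}$. Hence $Q(\beta)=\varepsilon\beta^{p^2}$ for some $\varepsilon\in\mathbb F_p$.

As in Lemma 4, $Q(u)$ has rank $p$ and corresponds to $\rho_*v$ under the Thom isomorphism. On $BC_p$, the permutation bundle has total Chern class
$$\prod_{k\in\mathbb F_p}(1+kz)=1-z^{p-1},$$
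where $z$ generates $H^2BC_p$. Its class $c_{p-1}^p=\pm z^{p(p-1)}$ generates $H^dBC_p$. So $\langle c_{p-1}^p,\rho_*v\rangle\ne0$, and $Q(u)\ne0$.

By (F1), an $\mathbb E_{2p+1}$-map $A\to MUP_{(p)}$ would send $\beta$ to $\lambda u$ for some $\lambda\in\mathbb Z_{(p)}^\times$. By (F4) we would then have
$$\lambda\,Q(u)=\varepsilon\lambda^{p^2}u^{p^2}.$$
The left side is nonzero of rank $p$, and the right side lies in the summand of rank $p^2$. This is impossible. ∎

### Periodic integral homology

On the way to their theorem, Hahn and Yuan show that there is no $\mathbb E_5$-map from $A$ to
$$H\mathbb ZP=MUP\wedge_{MU}H\mathbb Z=\bigvee_n\Sigma^{2n}H\mathbb Z.$$
The rank argument recovers this too, if one quotes the exact value $Q^6\beta=\beta^4$ in $H_*(BU;\mathbb F_2)$ from [K, P]. Such a map would send $\beta$ to $\pm u$ and so force $Q(u)=u^4$. But the $\mathbb E_\infty$-map $MUP\to H\mathbb ZP$ preserves ranks, so $Q(u)$ lies in the summand of rank two, whereas $u^4$ is a nonzero class of rank four.

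## References

[Ad] J. F. Adams, *Stable Homotopy and Generalised Homology*, University of Chicago Press, 1974.

[AHI] T. Annala, M. Hoyois and R. Iwasa, *Algebraic cobordism and a Conner–Floyd isomorphism for algebraic K-theory*, arXiv:2303.02051.

[BMMS] R. R. Bruner, J. P. May, J. E. McClure and M. Steinberger, *$H_\infty$ Ring Spectra and their Applications*, Lecture Notes in Math. 1176, Springer, 1986.

[CL] S. Carmeli and K. Luecke, *Tate-valued characteristic classes*, arXiv:2503.12134.

[CLM] F. R. Cohen, T. J. Lada and J. P. May, *The Homology of Iterated Loop Spaces*, Lecture Notes in Math. 533, Springer, 1976.

[CM] S. G. Chadwick and M. A. Mandell, *$E_n$ genera*, Geom. Topol. 19 (2015); arXiv:1310.3336.

[GS] D. Gepner and V. Snaith, *On the motivic spectra representing algebraic cobordism and algebraic K-theory*, Doc. Math. 14 (2009); arXiv:0712.2817.

[HY] J. Hahn and A. Yuan, *Exotic multiplications on periodic complex bordism*, J. Topol. 13 (2020); arXiv:1905.00072.

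[HY2] J. Hahn and A. Yuan, *Multiplicative structure in the stable splitting of $\Omega SL_n(\mathbb C)$*, Adv. Math. 348 (2019); arXiv:1710.05366.

[K] S. O. Kochman, *Homology of the classical groups over the Dyer–Lashof algebra*, Trans. Amer. Math. Soc. 185 (1973), 83–136.

[La] T. Lawson, *Secondary power operations and the Brown–Peterson spectrum at the prime 2*, Ann. of Math. 188 (2018).

[LMS] L. G. Lewis, J. P. May and M. Steinberger, *Equivariant Stable Homotopy Theory*, Lecture Notes in Math. 1213, Springer, 1986.

[MNN] A. Mathew, N. Naumann and J. Noel, *On a nilpotence conjecture of J. P. May*, J. Topol. 8 (2015); arXiv:1403.2023.

[P] S. Priddy, *Dyer–Lashof operations for the classifying spaces of certain matrix groups*, Quart. J. Math. Oxford 26 (1975).

[QZ] R. Quinn and Q. Zhu, *Structured Real Snaith equivalences*, arXiv:2606.23309.

[Sn] V. P. Snaith, *Algebraic cobordism and K-theory*, Mem. Amer. Math. Soc. 21 (1979), no. 221.
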